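# An elementary proof of the Borodin–Olshanski theorem on Hua–Pickrell measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Olshanski proved that the ergodic decomposition of a Hua–Pickrell measure on infinite Hermitian matrices is governed by the determinantal process with the confluent hypergeometric kernel. We give a short proof for the whole range $\Re s>-\frac12$ of the complex parameter. The kernel is obtained by differentiating the density of a single matrix entry. Its link with the ergodic decomposition comes from a variance estimate for cyclic products of entries.

**Contents.** Introduction. 1. The spectrum of a finite corner. 2. The scaling limit of the kernel. 3. A law of large numbers for ergodic measures. 4. The main result. 5. Remarks. References.

## Introduction

We recall the objects involved, state the theorem, and compare the proof with earlier ones.

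### Configurations and correlation functions

A *configuration* is a locally finite multiset $C$ in $\mathbb R^*=\mathbb R\setminus\{0\}$. We write $C(f)=\sum_{x\in C}f(x)$. A random configuration has *correlation functions* $\rho_1,\rho_2,\dots$ if
$$
\mathbb E\sum F(x_1,\dots,x_k)=\int F\rho_k\,dx_1\cdots dx_k
$$
for all continuous compactly supported $F$ on $(\mathbb R^*)^k$. The sum runs over ordered $k$-tuples of distinct particles. The configuration is *determinantal with kernel $K$* if $\rho_k=\det[K(x_j,x_l)]_{j,l=1}^k$ for all $k$.

### The Hua–Pickrell measures

Let $H$ be the space of infinite Hermitian matrices $X=[X_{jl}]_{j,l\ge1}$, and let $X_N$ be the upper left $N\times N$ corner of $X$. Throughout the paper $s=a+ib$, where $a>-\frac12$ and $b\in\mathbb R$. Put
$$
\phi_N(x)=(1+ix)^{-s-N}(1-ix)^{-\bar s-N}=(1+x^2)^{-a-N}e^{2b\arctan x}. \tag{0.1}
$$
The *Hua–Pickrell measure* $m^{(s)}$ is the probability measure on $H$ under which each $X_N$ has density proportional to $\det\phi_N(X_N)$; see [Hua], [Ner], [BO]. It is invariant under conjugation by $U(\infty)=\bigcup U(N)$.

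### Ergodic measures and the spectral measure

Let $\Omega$ be the set of triples $\omega=(C,\gamma_1,\gamma_2)$, where $C$ is a configuration with $\sum_{x\in C}x^2<\infty$, $\gamma_1\in\mathbb R$, and $\gamma_2\ge0$. The ergodic $U(\infty)$-invariant probability measures on $H$ are the measures $M^\omega$ determined by
$$
\int e^{i\operatorname{tr}(TX_N)}M^\omega(dX)=\det F_\omega(T),\qquad
F_\omega(r)=e^{i\gamma_1r-\gamma_2r^2}\prod_{x\in C}\frac{e^{-ixr}}{1-ixr}, \tag{0.2}
$$
for all $N$ and all Hermitian $N\times N$ matrices $T$; see [Pi], [OV]. The *spectral measure* of $m^{(s)}$ is the probability measure $P^{(s)}$ on $\Omega$ that gives its ergodic decomposition:
$$
m^{(s)}=\int_\Omega M^\omega\,P^{(s)}(d\omega). \tag{0.3}
$$
These facts are needed to state the theorem. We use (0.1)–(0.3) only as the definitions of its terms.

### The main result

Let $(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$ and ${}_1F_1(\alpha;c;z)=\sum_{k\ge0}\frac{(\alpha)_k}{(c)_k}\frac{z^k}{k!}$. For $x\in\mathbb R^*$ set
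$$
\begin{aligned}
\widetilde P(x)&=\Big|\frac2x\Big|^{a}e^{-i/x+\pi b\operatorname{sgn}(x)/2}\,{}_1F_1\Big(s;2a+1;\frac{2i}x\Big),\\
Q(x)&=\frac2x\Big|\frac2x\Big|^{a}e^{-i/x+\pi b\operatorname{sgn}(x)/2}\,{}_1F_1\Big(s+1;2a+2;\frac{2i}x\Big).
\end{aligned}
$$

**Theorem I** (Borodin and Olshanski [BO, Theorems IV and 6.1]). *Under $P^{(s)}$, the correlation functions of $C$ exist, and $C$ is determinantal with kernel*
$$
K(x,y)=\frac1{2\pi}\,\frac{\Gamma(s+1)\Gamma(\bar s+1)}{\Gamma(2a+1)\Gamma(2a+2)}\,
\frac{\widetilde P(x)Q(y)-Q(x)\widetilde P(y)}{x-y}, \tag{0.4}
$$
*extended to the diagonal by continuity. For real $s$ the kernel can be written through Bessel functions, as in (2.3) below.*

### Earlier proofs

The proof in [BO] has two substantial parts.

The first finds the correlation kernel of $X_N$ from the theory of pseudo-Jacobi polynomials: their explicit form, their norms, and the Christoffel–Darboux formula. For $a\le\frac12$ the polynomial of degree $N$ in that formula is not square integrable, and analytic continuation in $s$ is used. Bourgade, Nikeghbali and Rouault [BNR] later derived the limit kernel from orthogonal polynomials on the circle.

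The second part shows that the spectrum of $X_N/N$ approaches $C$. In [BO] this rests on Vershik's ergodic theorem and on the Olshanski–Vershik description of limits of orbital measures [OV]. Assiotis and Najnudel [AN] gave another proof, valid for general $\beta$-ensembles. Najnudel [Na] gave a direct one, using a Gaussian model of $M^\omega$, finite-rank approximation, and operator norm estimates. Bufetov and Zografos [BZ] obtained convergence of moments from the asymptotics of the Harish-Chandra transform.

### The present proof

We keep the outline of [BO] and replace each of the two parts by a short computation.

For the first part, let $w=\phi_1$, which is the density of $X_{11}$ up to a constant. We differentiate $w$ and $(x-i)w$ exactly $N-1$ times. Integration by parts and one algebraic identity show that the two results make up the correlation kernel. No system of orthogonal polynomials is constructed, and all values of $s$ are treated at once.

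For the second part, we read off from (0.2) that
$$
\int X_{12}X_{23}\cdots X_{k1}\,M^\omega(dX)=\sum_{x\in C}x^k,\qquad k\ge3.
$$
The trace of $X_N^k$ is a sum of such cyclic products, and products on disjoint index sets are independent. A variance estimate then does the work. Orbital integrals, ergodic theorems and matrix models are not needed.

Beyond basic analysis and probability, the proof of (0.4) quotes only the Weyl–Gaudin–Mehta formula and Cauchy's beta integral. Both are stated where they are used.

### Organization of the paper

The kernel of $X_N$ is found in §1 and its limit in §2. The law of large numbers is proved in §3, independently of §§1–2. Theorem I is deduced in §4. The sources of the individual ingredients are listed in §5.

## 1. The spectrum of a finite corner

In this section we find the correlation kernel of the eigenvalues of $X_N$ under $m^{(s)}$.

For $\alpha\in\mathbb C$, $c>0$ and $n=0,1,\dots$, define a function on $\mathbb R$ and a monic polynomial of degree $n$ by
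$$
g_{\alpha,c}(x)=(1+ix)^{-\alpha}(1-ix)^{\alpha-c},\qquad
R_n(x;\alpha,c)=\sum_{k=0}^n\binom nk\frac{(\alpha)_k}{(c)_k}(2i)^k(x-i)^{n-k}.
$$

**Lemma 1.1.** *Let $g=g_{\alpha,c}$. Then*
$$
(-1)^ng^{(n)}(x)=(c)_n\,R_n(x;\alpha,c)\,\frac{g(x)}{(1+x^2)^n}. \tag{1.1}
$$
*For every polynomial $q$ with $\deg q<n+c-1$,*
$$
\int_{\mathbb R} q(x)R_n(x;\alpha,c)\frac{g(x)}{(1+x^2)^n}\,dx=\frac1{(c)_n}\int_{\mathbb R} q^{(n)}(x)g(x)\,dx. \tag{1.2}
$$

*Proof.* For small real $t$ put $u=1-(x-i)t$. Replacing $x$ by $x-(1+x^2)t$ multiplies $1-ix$ by $u$ and multiplies $1+ix$ by $u-2it$. Hence
$$
\frac{g(x-(1+x^2)t)}{g(x)}=(u-2it)^{-\alpha}u^{\alpha-c}=\sum_{k\ge0}\frac{(\alpha)_k}{k!}(2it)^ku^{-c-k}.
$$
Expand $u^{-c-k}$ by the binomial theorem and compare the coefficients of $t^n/n!$. Since $(c+k)_{n-k}=(c)_n/(c)_k$, this gives (1.1).

By (1.1), $g^{(j)}(x)=O(|x|^{-c-j})$ at infinity for every $j$. So (1.2) follows from $n$ integrations by parts: the integrals converge absolutely, and the boundary terms are $O(|x|^{\deg q-n-c+1})$, which tends to $0$. ∎

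Now fix $N$, and put $n=N-1$ and $w=\phi_1$. Then
$$
w=g_{s+1,\,2a+2},\qquad i(x-i)w=g_{s,\,2a+1},\qquad \phi_N=\frac{w}{(1+x^2)^n}.
$$
Define
$$
A(x)=(x-i)R_n(x;s,2a+1),\qquad B(x)=R_n(x;s+1,2a+2),\qquad h=\frac{n!}{(2a+2)_n}\int_{\mathbb R}w\,dx.
$$
The polynomials $A$ and $B$ are monic, of degrees $n+1$ and $n$. Because $2a+1>0$, formula (1.2) applies and yields
$$
\int qA\,\phi_N\,dx=0\quad(\deg q\le n-1),\qquad
\int qB\,\phi_N\,dx=h\,q_n\quad(\deg q\le n), \tag{1.3}
$$
where $q_n$ is the coefficient of $x^n$ in $q$.

**Theorem 1.2.** *Under $m^{(s)}$, the eigenvalues of $X_N$ are determinantal with kernel $\sqrt{\phi_N(x)\phi_N(y)}\,L(x,y)$, where*
$$
L(x,y)=\frac{A(x)B(y)-B(x)A(y)}{h\,(x-y)}.
$$

*Proof.* The weight $\phi_N$ has finite moments up to order $2n$. Let $e_0,\dots,e_n$ be a real orthonormal basis of the polynomials of degree at most $n$ in $L^2(\phi_N\,dx)$. The Weyl–Gaudin–Mehta formula [De, Ch. 5] says that the eigenvalues of a Hermitian $N\times N$ matrix with density proportional to $\det\phi_N(X_N)$ are determinantal with kernel $\sqrt{\phi_N(x)\phi_N(y)}\sum_j e_j(x)e_j(y)$. So we must identify this sum with $L$.

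For a polynomial $q$ of degree at most $n$ we have the identity
$$
h\,L(x,y)q(y)=\frac{A(x)q(y)-q(x)A(y)}{x-y}\,B(y)-\frac{B(x)q(y)-q(x)B(y)}{x-y}\,A(y).
$$
Both fractions are polynomials in $y$. The first has degree at most $n$, and its coefficient of $y^n$ is $q(x)$. The second has degree at most $n-1$. Therefore (1.3) gives
$$
\int L(x,y)q(y)\phi_N(y)\,dy=q(x).
$$
Now $L(x,\cdot)$ is a polynomial of degree at most $n$. Taking $q=e_j$ shows that its coordinates in our basis are the numbers $e_j(x)$, as required. ∎

## 2. The scaling limit of the kernel

In this section we let $N\to\infty$. Denote by $C_N$ the configuration of nonzero eigenvalues of $X_N/N$. By Theorem 1.2, under $m^{(s)}$ it is determinantal with kernel
$$
K_N(x,y)=(\operatorname{sgn}xy)^N\,N\sqrt{\phi_N(Nx)\phi_N(Ny)}\;L(Nx,Ny).
$$
We have inserted the factor $(\operatorname{sgn}xy)^N$, which cancels in every determinant.

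**Theorem 2.1.** *The kernels $K_N$ converge to the kernel (0.4), uniformly on compact subsets of $\mathbb R^*\times\mathbb R^*$.*

*Proof.* Put
$$
A_N(x)=\frac{A(Nx)}{(Nx)^N},\qquad B_N(x)=\frac{N\,B(Nx)}{(Nx)^N},\qquad v_N(x)=N^a|Nx|^N\sqrt{\phi_N(Nx)}.
$$
Then
$$
K_N(x,y)=\frac{v_N(x)v_N(y)}{N^{2a+1}h}\cdot\frac{A_N(x)B_N(y)-B_N(x)A_N(y)}{x-y}. \tag{2.1}
$$

The numbers $\binom nkN^{-k}$ are at most $1/k!$ and tend to $1/k!$. By dominated convergence,
$$
\frac{R_n(Nx;\alpha,c)}{(Nx)^n}=\Big(1-\frac i{Nx}\Big)^n\sum_k\binom nk\frac1{N^k}\frac{(\alpha)_k}{(c)_k}\Big(\frac{2i}{x-i/N}\Big)^k\longrightarrow e^{-i/x}\,{}_1F_1\Big(\alpha;c;\frac{2i}x\Big),
$$
locally uniformly in $x\in\mathbb C\setminus\{0\}$. Thus the holomorphic functions $A_N$ and $B_N$ converge there locally uniformly. By Cauchy's formula, the last fraction in (2.1) converges locally uniformly as well, the diagonal included.

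Next, locally uniformly on $\mathbb R^*$,
$$
v_N(x)=|x|^{-a}\Big(1+\frac1{N^2x^2}\Big)^{-(a+N)/2}e^{b\arctan Nx}\longrightarrow|x|^{-a}e^{\pi b\operatorname{sgn}(x)/2}.
$$
It follows that $v_NA_N\to2^{-a}\widetilde P$ and $v_NB_N\to2^{-a-1}Q$.

Finally, Cauchy's beta integral [DLMF, 5.12.8] and Stirling's formula give
$$
\int_{\mathbb R}w\,dx=\frac{\pi\,\Gamma(2a+1)}{4^a\,\Gamma(s+1)\Gamma(\bar s+1)},\qquad
N^{2a+1}h\longrightarrow\Gamma(2a+2)\int_{\mathbb R}w\,dx. \tag{2.2}
$$
Substituting these limits into (2.1), we obtain (0.4). ∎

*Comments.* 1. For $a\ne0$, let $P$ be obtained from $\widetilde P$ by changing the parameter $2a+1$ to $2a$. Comparison of the series shows that $P=\widetilde P+\frac{is}{2a(2a+1)}Q$. So $P$ may replace $\widetilde P$ in (0.4). This is the other form of the kernel given in [BO, Theorem 2.1].

2. For real $s\ne0$, apply to $P$ and $Q$ the identity [DLMF, 10.16.5]
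$$
e^{\mp iz}{}_1F_1(\nu+\tfrac12;2\nu+1;\pm2iz)=\Gamma(\nu+1)(z/2)^{-\nu}J_\nu(z).
$$
With the duplication formula for $\Gamma$, this gives
$$
K(x,y)=\frac{\operatorname{sgn}(y)J_{s-\frac12}\big(\frac1{|x|}\big)J_{s+\frac12}\big(\frac1{|y|}\big)-\operatorname{sgn}(x)J_{s+\frac12}\big(\frac1{|x|}\big)J_{s-\frac12}\big(\frac1{|y|}\big)}{2\sqrt{|xy|}\,(x-y)}. \tag{2.3}
$$

3. For $s=0$ we have $\widetilde P(x)=e^{-i/x}$ and $Q(x)=2\sin(1/x)$. Hence $K(x,y)=\frac{\sin(1/y-1/x)}{\pi(x-y)}$, which agrees with (2.3). The substitution $x\mapsto-1/(\pi x)$ turns this process into the sine process.

## 3. A law of large numbers for ergodic measures

In this section $\omega=(C,\gamma_1,\gamma_2)$ is fixed, and $X$ has law $M^\omega$. We show that $C_N$ approaches $C$.

Put $p_1=\gamma_1$, $p_2=2\gamma_2+\sum_{x\in C}x^2$, and $p_k=\sum_{x\in C}x^k$ for $k\ge3$. For small $T$, formula (0.2) reads
$$
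\mathbb E\,e^{i\operatorname{tr}(TX_N)}=\exp\sum_{m\ge1}\frac{p_m}m\operatorname{tr}(iT)^m. \tag{3.1}
$$
The right-hand side is analytic near $T=0$, so the entries of $X$ have moments of all orders. It is also multiplicative on block diagonal matrices, so principal submatrices of $X$ with disjoint index sets are independent.

**Lemma 3.1.** *For every $k\ge3$,*
$$
\mathbb E\,X_{12}X_{23}\cdots X_{k1}=p_k,\qquad
\mathbb E\big(N^{-k}\operatorname{tr}X_N^k-p_k\big)^2=O(1/N).
$$

*Proof.* Take the terms of degree $k$ in (3.1), with $N=k$:
$$
\frac1{k!}\,\mathbb E(\operatorname{tr}TX_k)^k=\frac{p_k}k\operatorname{tr}T^k+\big(\text{terms containing a factor }\operatorname{tr}T^m\text{ with }1\le m<k\big).
$$
This is a polynomial identity in the entries of $T$. It therefore extends from Hermitian matrices to all complex matrices.

Choose $T=t_1E_{21}+t_2E_{32}+\dots+t_kE_{1k}$, where $E_{jl}$ are the matrix units. Then $\operatorname{tr}T^m=0$ for $1\le m<k$, and $\operatorname{tr}T^k=k\,t_1\cdots t_k$. Also $\operatorname{tr}TX_k=t_1X_{12}+\dots+t_kX_{k1}$. Comparing the coefficients of $t_1\cdots t_k$ proves the first claim.

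For $\mathbf j\in\{1,\dots,N\}^k$ put $Y_{\mathbf j}=X_{j_1j_2}X_{j_2j_3}\cdots X_{j_kj_1}-p_k$. Then
$$
\mathbb E\big(\operatorname{tr}X_N^k-N^kp_k\big)^2=\sum_{\mathbf j,\mathbf l}\mathbb E\,Y_{\mathbf j}Y_{\mathbf l}.
$$
The law of $X$ is invariant under finite permutations of the indices. So the summands take only finitely many values, which do not depend on $N$. If all $2k$ indices are distinct, then $Y_{\mathbf j}$ and $Y_{\mathbf l}$ are independent and have mean zero, and the summand vanishes. Only $O(N^{2k-1})$ summands remain. ∎

**Proposition 3.2.** *For every continuous compactly supported $f$ on $\mathbb R^*$, we have $C_N(f)\to C(f)$ in $M^\omega$-probability.*

*Proof.* Let $r=(p_4+1)^{1/4}$ and $\varepsilon>0$. The function $f(x)/x^4$ extends continuously to $\mathbb R$. By the Weierstrass theorem there is a polynomial $q$, divisible by $x^4$, with $|f(x)-q(x)|\le\varepsilon x^4$ on $[-r,r]$.

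Any configuration $D$ with $\sum_{x\in D}x^4\le r^4$ lies in $[-r,r]$, and hence satisfies $|D(f)-D(q)|\le\varepsilon r^4$. This applies to $D=C$. By Lemma 3.1 it also applies to $D=C_N$, with probability tending to $1$. The same lemma gives $C_N(q)\to C(q)$ in probability. As $\varepsilon$ is arbitrary, the claim follows. ∎

## 4. The main result

In this section we combine Theorem 2.1 with Proposition 3.2.

*Proof of Theorem I.* Equip $\Omega\times H$ with the probability measure $P^{(s)}(d\omega)M^\omega(dX)$. By (0.3), $X$ has law $m^{(s)}$, so $C_N$ is determinantal with kernel $K_N$. By Proposition 3.2 and dominated convergence in $\omega$, we have $C_N(f)\to C(f)$ in probability on this space.

Fix nonnegative continuous functions $f_1,\dots,f_k$ supported in a compact set $I\subset\mathbb R^*$. Let $S_N$ be the sum of $f_1(x_1)\cdots f_k(x_k)$ over ordered $k$-tuples of distinct particles of $C_N$. Let $S$ be the same sum for $C$.

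By inclusion–exclusion, $S_N$ is a fixed polynomial in the quantities $C_N(\prod_{j\in J}f_j)$, where $\varnothing\ne J\subset\{1,\dots,k\}$. For example, $S_N=C_N(f_1)C_N(f_2)-C_N(f_1f_2)$ when $k=2$. The same polynomial expresses $S$ through $C$. Hence $S_N\to S$ in probability.

Let $\nu_N$ be the number of particles of $C_N$ in $I$. Its $l$th factorial moment is the integral of the $l$th correlation function over $I^l$, which is bounded in $N$ by Theorem 2.1. So every moment of $\nu_N$ is bounded in $N$. Since $0\le S_N\le\mathrm{const}\cdot\nu_N^k$, the variables $S_N$ are bounded in $L^2$, and thus uniformly integrable. Using Theorem 2.1 once more, we get
$$
\mathbb E\,S=\lim_{N\to\infty}\mathbb E\,S_N=\int f_1(x_1)\cdots f_k(x_k)\det[K(x_j,x_l)]_{j,l=1}^k\,dx_1\cdots dx_k.
$$
In particular, the measure $F\mapsto\mathbb E\sum F(x_1,\dots,x_k)$ associated with $C$ is finite on compact sets. Such a measure is determined by its values on products $f_1(x_1)\cdots f_k(x_k)$. Therefore it has density $\det[K(x_j,x_l)]$. ∎

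## 5. Remarks

### Sources of the ingredients

Formula (1.1) is a Rodrigues formula of the kind classical for the Routh–Romanovski (pseudo-Jacobi) polynomials; see [As], and see [We] for the use of a generating function. The polynomial $B$ is the pseudo-Jacobi polynomial of degree $N-1$. The polynomial $A$ is only quasi-orthogonal, which is why (1.3) holds for all $a>-\frac12$. A similar modification of the top polynomial appears in [BO, Lemma 1.3], where it is derived from the orthogonal one. Cauchy's formula is also used in [BO] to handle the diagonal.

The convergence in Lemma 3.1 is a special case of [BZ, Theorem 10]. Cyclic products of entries are a familiar tool in free probability [CMSS], and the variance count is the standard one for $U$-statistics [Ho]. Averages of principal minors are treated through exchangeability in [AGKW]. The passage from power sums to test functions in Proposition 3.2 is as in [AN, §2].

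The uniform integrability argument of §4 follows [BO, §6], except that we start from convergence in probability. The almost sure convergence proved in [BO] and [Na] is stronger than Proposition 3.2, but Theorem I does not require it.

### Why the confluent hypergeometric function appears

The following observation was not used above. Termwise integration shows that, for $x>2$, the functions $w(x)$ and $(x-i)w(x)$ are constant multiples of the Laplace transforms of $t^aQ(1/t)$ and $t^a\widetilde P(1/t)$, respectively. In §2 we differentiated these two functions $N-1$ times and evaluated them at $Nx$. On the positive half-line, that limit is thus an instance of the Post–Widder inversion formula [Wi, Ch. VII].

### The remaining parameters

Theorem I says nothing about $\gamma_1$ and $\gamma_2$. Qiu [Q] proved that $\gamma_2=0$ almost surely for every $s$, and identified $\gamma_1$ for real $s$.
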